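\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsl}{\backslash}
\newcommand{\La}{\Lambda}
\newcommand{\Gtwo}{\mathrm{G}_2}
\newcommand{\Esix}{\mathrm{E}_6}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
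\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[The Ginzburg--Rallis period and an Eisenstein series on $\Esix$]{The Ginzburg--Rallis period and an Eisenstein series on $\Esix$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack, Wan and Zydor proved that a non-zero Ginzburg--Rallis period on $\GL_6$ forces a pole of an Eisenstein series on $\Esix$, and deduced a non-vanishing theorem for the central value of the exterior cube $L$-function. We give a short proof of both results. Their analysis of seventeen orbits is replaced by one difference equation, which comes from the fact that two general octonions generate a quaternion algebra.
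\end{abstract}
\maketitle

\section*{Introduction}

Fix a number field $F$, with adele ring $\A$, and a non-trivial character $\psi$ of $F\bsl\A$. For an $F$-group $H$ write $[H]=H(F)\bsl H(\A)$ and $[H]^1=H(F)\bsl H(\A)^1$, where $H(\A)^1$ is the subgroup on which all rational characters have absolute value one. The Ginzburg--Rallis period of a cusp form $\varphi$ on $\PGL_6(\A)$ is
\[
\calP_{GR}(\varphi)=\int_{[\GL_2]^1}\int_{[M_2]^3}\varphi\bigl(n(x,y,z)\diag(h,h,h)\bigr)\,\psi(\tr x+\tr y)\,dx\,dy\,dz\,dh,
\]
where $M_2$ denotes the $2\times2$ matrices and
\[
n(x,y,z)=\begin{pmatrix}I_2&x&z\\0&I_2&y\\0&0&I_2\end{pmatrix}.
\]
Ginzburg and Rallis \cite{GR} conjectured that this period and its quaternionic analogues detect the non-vanishing of the exterior cube $L$-function at the center. Our aim is a simpler proof of the following theorem of Pollack, Wan and Zydor \cite{PWZ}. Here $L(s,\pi,\La^3)$ is Shahidi's completed $L$-function \cite{Sha}, and a pole counts as a non-zero value.

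\begin{thm}\label{thm:L}
Let $\pi$ be a cuspidal automorphic representation of $\GL_6(\A)$ whose central character is trivial and for which $L(\frac32,\pi,\La^3)\neq0$. If $\calP_{GR}$ is not identically zero on $\pi$, then $L(\frac12,\pi,\La^3)\neq0$.
\end{thm}

For everywhere tempered $\pi$ the condition at $\frac32$ holds, by absolute convergence of the Euler product.

\subsection{The strategy of the proof}

Let $G$ be the split simply connected group of type $\Esix$, and let $P$ be its standard parabolic subgroup with Levi factor of type $A_5$. Inducing $\pi$ from $P$ gives a space $\calA_\pi$ and Eisenstein series $E(\phi,s)$ for $\phi\in\calA_\pi$; see Section \ref{sec:Eis}. The residue method finds a pole of such a series by computing a period of its truncation. It goes back to Jacquet and Rallis \cite{JR}; see also \cite{Jiang,GJR}, and \cite{PWZ2} for a later treatment of periods over reductive subgroups.

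The period we use is the one discovered in \cite{PWZ}. It is an integral over a subgroup $H=\Gtwo\ltimes N$ against a character $\xi$. The proof in \cite{PWZ}, which is the only earlier one we know, classifies the seventeen orbits of $H$ on $P\bsl G$ by means of the exceptional Jordan algebra and finds their stabilizers. It then shows case by case that the orbit integrals converge and that sixteen of them vanish. The orbit of the identity produces $\calP_{GR}$.

We look at no orbit but that of the identity, and we do not need to know that the number of orbits is finite. The argument has three steps.
\begin{enumerate}
\item Two general octonions are fixed by an $\SL_2$ in $\Gtwo$. This implies that the Gelfand--Graev representation at a finite place has no $(H,\xi)$-equivariant functional.
\item By the Casselman--Shalika formula at one place, the periods of pseudo-Eisenstein series then satisfy a difference equation. If there is no pole at $s=\frac12$, the equation makes the period vanish on an explicit family of pseudo-Eisenstein series.
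\item This family is stable under cutting off $\phi$ on the flag variety at a second place. Hence the contribution of the identity orbit vanishes by itself, and so does $\calP_{GR}$.
\end{enumerate}
All the orbit integrals converge for a single reason: $[H]$ has finite volume, and the series of absolute values is bounded. The outcome is the main theorem of \cite{PWZ}.

\begin{thm}\label{thm:main}
Let $\pi$ be a cuspidal automorphic representation of $\GL_6(\A)$ whose central character is trivial. If $\calP_{GR}$ is not identically zero on $\pi$, then $\Res_{s=1/2}E(\phi,s)\neq0$ for some $\phi\in\calA_\pi$.
\end{thm}

\begin{corollary}\label{cor:L}
Theorem \ref{thm:L} holds.
\end{corollary}

\begin{proof}
Let $\zeta_F$ be the completed zeta function of $F$. Up to entire, nowhere vanishing $\varepsilon$-factors, the intertwining operator in the constant term of $E(\phi,s)$ is
\[
M(s)=\frac{L(s,\pi,\La^3)\,\zeta_F(2s)}{L(s+1,\pi,\La^3)\,\zeta_F(2s+1)}\,M^*(s),
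\]
and the normalized operator $M^*(s)$ is holomorphic at $\frac12$ by a local theorem of Kim \cite[2.5.3 and Theorem 4.11]{Kim}. The denominator does not vanish at $\frac12$, and the pole of $\zeta_F(2s)$ is simple. So if $L(\frac12,\pi,\La^3)=0$, then $M(s)$, and with it every $E(\phi,s)$, is holomorphic at $\frac12$. This contradicts Theorem \ref{thm:main}.
\end{proof}

This deduction, like the choice of $(H,\xi)$ and the evaluation of the identity orbit, is due to \cite{PWZ}. Step (1) is a disjointness statement of the kind proved by Heumos and Rallis \cite{HR} and by Prasad \cite{Pra}. For the relation between such statements and the moment map, see Sakellaridis' appendix to \cite{Pra} and the work of Gourevitch and Sayag \cite{GS}. Using a local obstruction to control periods of Eisenstein series is familiar from the theory of regularized periods begun in \cite{JLR}. The way we solve the difference equation is the Carleman transform of the theory of mean periodic functions \cite{Kah}.

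\subsection{Structure of the paper}

Section \ref{sec:groups} constructs $H$ and $\xi$. Section \ref{sec:local} contains the local argument. Section \ref{sec:Eis} recalls what we need about Eisenstein series and states the convergence result, Proposition \ref{prop:bounded}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Proposition \ref{prop:bounded} in Section \ref{sec:convergence}.

\section{Preliminaries on $\Esix$ and the period}\label{sec:groups}

\subsection{The $A_5$ parabolic}

Gothic letters denote Lie algebras. Fix a pinning of $G$, with Borel subgroup $B=A_0U_0$, and let $\theta$ be the highest root. The parabolic subgroup $P=MU$ is the one defined by the cocharacter $\theta^\vee$, and its fundamental weight is $\theta$. The derived group $\SL_6$ of $M$ commutes with the $\SL_2$ attached to $\theta$. With $V$ the standard representation of this $\SL_2$, we have the usual decomposition
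\begin{equation}\label{eq:A1A5}
\fg=\fsl(V)\oplus\fsl_6\oplus(V\otimes\La^3F^6).
\end{equation}
The map $\theta^\vee(t)g\mapsto(t^2,tg)$, $g\in\SL_6$, identifies $M$ with $\{(\lambda,g)\in\GL_1\times\GL_6:\lambda^3=\det g\}$, and $\theta$ with $\lambda$. Since $\theta^\vee(t)$ acts on $\fu$ with determinant $t^{22}$, the modular character of $P$ is $\delta_P=|\theta|^{11}$. Let $\kappa$ be the invariant bilinear form on $\fg$ that restricts to $\tr(XY)$ on $\fsl_6$. Orthogonal complements refer to $\kappa$.

Let $K=\prod_vK_v$ be the standard maximal compact subgroup of $G(\A)$. Define $H_P:G(\A)\to\R$ by $H_P(umk)=\log|\theta(m)|$. Put $A_P^\infty=\theta^\vee(\R_{>0})$, with $\R_{>0}$ embedded diagonally at the infinite places, so that $M(\A)=A_P^\infty\times M(\A)^1$.

\subsection{The period}

Write $F^6=F^3\otimes F^2$. This embeds $\SL_3\times\SL_2$ in $\SL_6$, the second factor as the matrices $\diag(h,h,h)$. Under this subgroup
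\[
\fsl_6=\fsl_2\oplus(\fsl_3\otimes\fgl_2),\qquad \La^3F^6=\Sym^3F^2\oplus(\fsl_3\otimes F^2).
\]
Let $H_0$ be the identity component of the centralizer of $\SL_3$ in $G$; it is reductive. By \eqref{eq:A1A5}, we have $\fg=\fh_0\oplus(\fsl_3\otimes\Theta)$ as a representation of $\SL_3\times H_0$, where
\begin{equation}\label{eq:h0}
\fh_0=\fsl(V)\oplus\fsl_2\oplus(V\otimes\Sym^3F^2),\qquad \Theta=\fgl_2\oplus(V\otimes F^2).
\end{equation}
The diagonal torus of $\SL(V)\times\SL_2$ has a two-dimensional fixed space in $\fh_0$. Thus $H_0$ is split of rank $2$ and dimension $14$, so $H_0\simeq\Gtwo$. The only non-trivial eight-dimensional representation of $\Gtwo$ is $\mathbf{1}\oplus\mathbf{7}$. We may therefore identify $\Theta$ with the split octonions and $H_0$ with their automorphism group.

Let $\fn_3\subset\fb_3$ be the strictly upper triangular and the upper triangular matrices in $\fsl_3$, and let $E_{ij}$ be the matrix units. The positive weight spaces of the cocharacter $t\mapsto\diag(t,1,t^{-1})\in\SL_3$ in $\fg$ add up to $\fn=\fn_3\otimes\Theta$. This is the Lie algebra of a unipotent group $N$ normalized by $H_0$. Set
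\[
H=H_0\ltimes N,\qquad X_\xi=E_{21}+E_{32}\in\fsl_3\subset\fg.
\]
The element $X_\xi$ has weight $-1$, so it is orthogonal to $\fh_0$ and to $[\fn,\fn]$, and it is fixed by $H_0$. Hence $\exp(Y)h_0\mapsto\kappa(X_\xi,Y)$ is a homomorphism $H\to\mathbb{G}_a$ with differential $\kappa(X_\xi,\cdot)$. Composing it with $\psi$ gives a character $\xi$ of $H(\A)$, trivial on $H(F)$.

The group $H(\A)$ is unimodular, and $[H]$ has finite volume because $H_0$ is semisimple and $N$ is unipotent. So the period
\[
\calP_{\Gtwo}(\Phi)=\int_{[H]}\Phi(h)\xi(h)\,dh
\]
is defined for every bounded Borel function $\Phi$ on $[G]$.

\subsection{The orbit of the identity}

Put $P_H=P\cap H$, and let $\calO\simeq P_H\bsl H$ be the $H$-orbit of the base point of $P\bsl G$. Let $R\subset M$ be the group of elements $(\det h,\,n(x,y,z)\diag(h,h,h))$ with $h\in\GL_2$ and $x,y,z\in M_2$.

\begin{lemma}\label{lem:PH}
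We have the following facts.
\begin{enumerate}
\item $P_H=R\ltimes(H\cap U)$, and its modular character is $|\theta|^6$.
\item The character $\xi$ is trivial on $H\cap U$ and equals $\psi(\tr x+\tr y)$ on $R$.
\item $H(F)$ acts transitively on $\calO(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline U$ be opposite to $U$. The cocharacter $\theta^\vee$ takes values in the connected group $H$. Therefore $P_H=(H\cap M)\ltimes(H\cap U)$, the group $H\cap M$ is connected, and the product map $P_H\times(H\cap\overline U)\to H$ is an open immersion.

By \eqref{eq:h0}, the zero weight space of $\theta^\vee$ in $\fh$ is the Lie algebra of $R$, so $H\cap M=R$. The weight $1$ occurs $4+3\cdot2=10$ times in $\fh$, and the weight $2$ once. So $\theta^\vee(t)$ acts on the Lie algebra of $P_H$ with determinant $t^{12}$. Every rational character of $P_H$ is a power of $\theta$, and (1) follows. Part (2) holds because $X_\xi$ is orthogonal to $\fu$, and as an element of $\fsl_6$ it has blocks $I_2$ just below the diagonal and zeros elsewhere.

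For (3), let $o\in\calO(F)$. Since $H(F)$ is Zariski dense in $H$, some $H(F)$-translate of $o$ lies in the open subset $H\cap\overline U$ of $\calO$. The rational points of that subset are $H(F)$-translates of the base point.
\end{proof}

\section{The period and the Whittaker model}\label{sec:local}

\subsection{Regular elements}

In this subsection we work over an algebraically closed field containing $F$. An element of $\fg$ is \emph{regular} if its centralizer has the least possible dimension, namely $6$. Regular elements form an open set. We use two results of Kostant \cite{Kos}: the centralizer of a regular element is abelian; and if $X_0$ is a sum of non-zero root vectors, one for each negative simple root, then every element of $X_0+\fb$ is regular.

\begin{proposition}\label{prop:irregular}
The affine space $X_\xi+\fh^\perp$ contains no regular element.
\end{proposition}

\begin{proof}
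This space consists of the extensions to $\fg$ of an $H$-invariant linear form on $\fh$, so it is stable under $H$. We have $\fh^\perp=\fb_3\otimes\Theta$. In $\fsl_3$, the space $[\fn_3,X_\xi]$ is spanned by $E_{11}-E_{22}$, $E_{22}-E_{33}$ and $E_{12}-E_{23}$, and together with $E_{12}$ and $E_{13}$ these span $\fb_3$. Hence the map
\[
N\times\Theta^2\to X_\xi+\fh^\perp,\qquad (n,a,b)\mapsto\Ad(n)X_{a,b},\qquad X_{a,b}=X_\xi+E_{12}\otimes a+E_{13}\otimes b,
\]
has surjective differential at $(1,0,0)$, and is dominant. As regularity is an open condition, it suffices to show that $X_{a,b}$ is not regular for $(a,b)$ in a dense subset of $\Theta^2$.

For $(a,b)$ in a dense open set, the Gram determinant of $1,a,b,ab$ for the norm form is non-zero. These four octonions then span a quaternion subalgebra $Q$, and $\Theta$ is its Cayley--Dickson double $Q\oplus Q$. For every $u\in Q$ of norm one, $(x,y)\mapsto(x,uy)$ is an automorphism of $\Theta$ \cite[\S\S1.5, 2.1]{SV}. We obtain a subgroup $\SL_2\subset H_0$ that fixes $a$ and $b$, and hence $X_{a,b}$. So the centralizer of $X_{a,b}$ is not abelian.
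\end{proof}

\subsection{The Gelfand--Graev representation}

Let $v$ be a finite place, with uniformizer $\varpi$ and residue field of order $q$. A subscript $v$ denotes $F_v$-points. By a \emph{$\xi$-functional} on a representation of $G_v$ we mean a linear form $\ell$ such that $\ell\circ h=\xi(h)^{-1}\ell$ for all $h\in H_v$.

Choose $X_0\in\fg(F_v)$ as in Kostant's result, scaled so that the character $\psi_0(\exp Y)=\psi(\kappa(X_0,Y))$ of $U_{0,v}$ has conductor the ring of integers on each simple root group. Let $\Gamma$ be the representation of $G_v$ compactly induced from $\psi_0$.

\begin{proposition}\label{prop:GG}
Every $\xi$-functional on $\Gamma$ is zero.
\end{proposition}

\begin{proof}
Suppose not. Composing with the averaging map from $C_c^\infty(G_v)$ onto $\Gamma$ gives a non-zero distribution on $G_v$. It transforms by $\psi_0(u)^{-1}\xi(h)^{-1}$ under the substitutions $g\mapsto u^{-1}gh$, for $(u,h)\in U_{0,v}\times H_v$. By \cite[Theorem 6.9 and \S6.15]{BZ}, if an algebraic action over $F_v$ admits a non-zero distribution transforming by a given smooth character, then so does one of its orbits. Here the group and all stabilizers are unimodular, the latter being unipotent. So the character is trivial on the stabilizer of some $g\in G_v$:
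\[
\xi(h)\,\psi_0(ghg^{-1})=1\qquad\text{for all } h\in H_v\cap g^{-1}U_{0,v}\,g.
\]
Taking $h=\exp(tY)$ for all $t\in F_v$, we find that
\[
X_\xi+\Ad(g^{-1})X_0\in\bigl(\fh\cap\Ad(g^{-1})\fu_0\bigr)^\perp=\fh^\perp+\Ad(g^{-1})\fb.
\]
Thus $X_\xi+\fh^\perp$ meets $\Ad(g^{-1})(-X_0+\fb)$, which consists of regular elements. This contradicts Proposition \ref{prop:irregular}.
\end{proof}

\subsection{The unramified principal series}\label{ssec:unramified}

From now on $\pi$ is a cuspidal automorphic representation of $\GL_6(\A)$ with trivial central character. Assume that $\pi_v$ is unramified. Being generic, it is a full principal series. Its Satake parameters $t_1,\dots,t_6$ have product $1$, and by \cite[Corollary 2.5]{JS}
\begin{equation}\label{eq:JS}
q^{-1/2}<|t_i|<q^{1/2}.
\end{equation}
Pull $\pi_v$ back along $M\to\GL_6$. By induction in stages, $\Ind_{P_v}^{G_v}\pi_v$ is the normalized principal series $I(\chi)$, where $\chi$ is the unramified character of $A_{0,v}$ given by the $t_i$. Let $\phi^\circ\in I(\chi)$ be the vector equal to $1$ on $K_v$. Put $\chi_s=\chi|\theta|^s$ and
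\[
d(s)=\prod_{\alpha>0}\bigl(1-q^{-1}\chi_s(\alpha^\vee(\varpi))^{-1}\bigr)=\sum_{n\geq0}d_nq^{ns},
\]
the product being over the positive roots of $G$.

\begin{lemma}\label{lem:d}
We have $d(\frac12)=0$ and $d(-\frac12)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:A1A5}, the positive roots are $\theta$, the positive roots of $M$, and twenty roots that restrict to the weights of $\La^3F^6$. Since $G$ is simply laced, this gives
\[
d(s)=(1-q^{2s-1})\prod_{i<j}(1-q^{-1}t_j/t_i)\prod_{i<j<l}\bigl(1-q^{s-1}(t_it_jt_l)^{-1}\bigr).
\]
The first factor vanishes at $\frac12$. By \eqref{eq:JS}, no factor vanishes at $-\frac12$.
\end{proof}

Let $\calI$ be the space of polynomial sections of $I(\chi_s)$, that is, of finite sums
\[
\sum_{n\in\Z}q^{ns}e^{sH_P}\phi_n,\qquad\phi_n\in I(\chi),
\]
viewed as functions of $(s,g)\in\BC\times G_v$. The $\phi_n$ are determined by the sum. For $g_0\in G_v$, the function $H_P(gg_0)-H_P(g)$ of $g\in G(\A)$ depends only on the image of $g$ in the compact space $P_v\bsl G_v$, and is locally constant there with values in $\Z\log q$. Let $1_m$ be the characteristic function of the set where it equals $m\log q$. For any function $f$ on $\R$ we then have the finite sum
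\begin{equation}\label{eq:shift}
f(H_P(gg_0))=\sum_m f(H_P(g)+m\log q)\,1_m(g).
\end{equation}
With $f(x)=e^{sx}$, this shows that $G_v$ acts on $\calI$ by right translation.

\begin{proposition}\label{prop:local}
Every $\xi$-functional on $\calI$ vanishes on $d(s)e^{sH_P}\phi^\circ$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:GG}, it suffices to find a $G_v$-map $\Gamma\to\calI$ whose image contains this section. The Jacquet integral is a $G_v$-map $\phi'\mapsto W_{\phi'}$ from $I(\chi_s^{-1})$ to the Whittaker functions for $\psi_0^{-1}$. By \cite[\S2 and Theorem 5.4]{CS} it has two properties.
\begin{enumerate}
\item[(a)] For fixed $g$ and fixed $\phi'|_{K_v}$, the value $W_{\phi'}(g)$ is a polynomial in $q^{\pm s}$. (The integral can be taken over a compact subgroup independent of $s$.)
\item[(b)] If $\phi'|_{K_v}=1$, then $W_{\phi'}(1)=d(s)$.
\end{enumerate}
Integration over $K_v$ identifies $I(\chi_s)$ with the contragredient of $I(\chi_s^{-1})$. So we can define a $G_v$-map $\Gamma\to I(\chi_s)$, $\Phi\mapsto\Phi_s$, by transposition:
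\[
\int_{K_v}\Phi_s(k)\phi'(k)\,dk=\int_{U_{0,v}\bsl G_v}\Phi(g)W_{\phi'}(g)\,dg\qquad\text{for all }\phi'\in I(\chi_s^{-1}).
\]
The functions $\Phi_s|_{K_v}$ lie in a finite-dimensional space independent of $s$, and the right side reduces to a finite sum. So (a) shows that $s\mapsto\Phi_s$ belongs to $\calI$. If $\Phi$ is supported on $U_{0,v}K_v$ and equals $1$ on $K_v$, then $\Phi_s$ is $K_v$-fixed, and by (b) it is a positive constant times $d(s)e^{sH_P}\phi^\circ$.
\end{proof}

\section{Eisenstein series and truncation}\label{sec:Eis}

\subsection{Eisenstein series}

We take the forms in $\pi$ to be finite under the standard maximal compact subgroup. This does not affect the hypothesis of the theorems, because such forms are dense among the smooth ones and $\calP_{GR}$ is continuous for the supremum norm.

Let $\calA_\pi$ be the space of $K$-finite functions $\phi$ on $U(\A)\bsl G(\A)$ such that, for each $k\in K$, the function $m\mapsto\delta_P(m)^{-1/2}\phi(mk)$ on $M(\A)$ is the pull-back of a form in $\pi$. It is a quotient of $\bigotimes'_v\Ind_{P_v}^{G_v}\pi_v$, and it is stable under multiplication by continuous $K$-finite functions on $P(\A)\bsl G(\A)$. For $\phi\in\calA_\pi$ and $\Rel s$ large, put
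\[
E(g,\phi,s)=\sum_{\gamma\in P(F)\bsl G(F)}e^{sH_P(\gamma g)}\phi(\gamma g).
\]
We use the following facts from \cite[II.1.7 and Chapter IV]{MW}. The series continues meromorphically to $\BC$, and its poles in $\Rel s>0$ are simple. Its only non-zero constant term along a proper standard parabolic subgroup is
\[
E_P(\phi,s)=e^{sH_P}\phi+e^{-sH_P}M(s)\phi.
\]
The function $M(s)\phi$ is meromorphic, with values in a finite-dimensional subspace of $\calA_\pi$, and has the same poles as $E(\phi,s)$. The operator $M(s)$ commutes with $K$.

\subsection{Truncation}

Fix a sufficiently large real number $T$. Arthur's truncation of $E(\phi,s)$ is
\begin{equation}\label{eq:trunc}
\La^TE(g,\phi,s)=E(g,\phi,s)-\sum_{\substack{\gamma\in P(F)\bsl G(F)\\ H_P(\gamma g)>T}}E_P(\gamma g,\phi,s),
\end{equation}
where the sum is finite. It is rapidly decreasing on $[G]$, and in particular bounded, locally uniformly in $s$ away from the poles \cite[Lemma 1.4]{Art80}. Hence $\calP_{\Gtwo}(\La^TE(\phi,s))$ is holomorphic wherever $E(\phi,s)$ is.

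\subsection{Pseudo-Eisenstein series}

For $\phi\in\calA_\pi$ and a Borel function $f:\R\to\BC$, put
\[
S(g,f,\phi)=\sum_{\gamma\in P(F)\bsl G(F)}f(H_P(\gamma g))\,\phi(\gamma g).
\]

\begin{proposition}\label{prop:bounded}
There is a constant $c>0$ such that, whenever $f(x)=O(e^{-c|x|})$ and $\phi\in\calA_\pi$, the sum of the absolute values of the terms of $S(g,f,\phi)$ is a bounded function of $g\in G(\A)$.
\end{proposition}

The proof is in Section \ref{sec:convergence}. Call such an $f$ \emph{admissible}; translates of admissible functions are admissible. For admissible $f$ define
\[
Z(f,\phi)=\calP_{\Gtwo}(S(\cdot,f,\phi)),\qquad Z_0(f,\phi)=\int_{P_H(F)\bsl H(\A)}f(H_P(h))\,\phi(h)\,\xi(h)\,dh.
\]
Thus $Z_0$ is the part of $Z$ that comes from $\gamma\in P(F)\bsl P(F)H(F)$. Since $[H]$ has finite volume, the sum and integral defining $Z$ converge absolutely together, and so $Z_0$ converges absolutely as well.

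\section{Computation of the truncated period and proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The difference equation}\label{ssec:difference}

Let $v$ and $d(s)=\sum d_nq^{ns}$ be as in \S\ref{ssec:unramified}. For a function $f$ on $\R$, put
\[
Df(x)=\sum_nd_n\,f(x+n\log q).
\]

\begin{proposition}\label{prop:difference}
If $\phi\in\calA_\pi$ is $K_v$-fixed and $f$ is admissible, then $Z(Df,\phi)=0$.
\end{proposition}

\begin{proof}
The $K_v$-fixed vectors of $I(\chi)$ are the multiples of $\phi^\circ$. So $\phi$ is the image of $\phi^\circ\otimes\phi^v$ for some $\phi^v$ in the induced space away from $v$. Tensoring with $\phi^v$ gives a $G_v$-map $\iota:I(\chi)\to\calA_\pi$ with $\iota(\phi^\circ)=\phi$, which commutes with multiplication by locally constant functions on $P_v\bsl G_v$. Consider the map
\[
\sum_nq^{ns}e^{sH_P}\phi_n\longmapsto\sum_nf(H_P+n\log q)\,\iota(\phi_n)
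\]
from $\calI$ to functions on $G(\A)$. It commutes with right translation by $G_v$, as one sees by applying \eqref{eq:shift} on both sides. Summing over $P(F)\bsl G(F)$ and applying $\calP_{\Gtwo}$, we obtain a $\xi$-functional on $\calI$. Its value on $d(s)e^{sH_P}\phi^\circ$ is $Z(Df,\phi)$, and this is zero by Proposition \ref{prop:local}.
\end{proof}

Define functions on $\R$ by
\[
a_s(x)=e^{sx}\,1_{(-\infty,T]}(x),\qquad b_s(x)=-e^{sx}\,1_{(T,\infty)}(x).
\]
They are admissible for $\Rel s\geq c$ and for $\Rel s\leq-c$ respectively. Their difference is $e^{sx}$, on which $D$ acts by $d(s)$. We may therefore set
\begin{equation}\label{eq:beta}
\beta_s=d(s)a_s-Da_s=d(s)b_s-Db_s.
\end{equation}
Explicitly, $\beta_s(x)=e^{sx}\sum_nd_nq^{ns}\,1_{(T-n\log q,\,T]}(x)$. This is supported in a fixed bounded interval and is entire in $s$. So $Z(\beta_s,\phi)$ is entire, and may be differentiated under the sum and integral.

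\begin{proposition}\label{prop:identity}
If $\phi\in\calA_\pi$ is $K_v$-fixed, then as meromorphic functions of $s$,
\[
\calP_{\Gtwo}(\La^TE(\phi,s))=\frac{Z(\beta_s,\phi)}{d(s)}+\frac{Z(\beta_{-s},M(s)\phi)}{d(-s)}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Rel s$ is large. By \eqref{eq:trunc}, the left side is then $Z(a_s,\phi)+Z(b_{-s},M(s)\phi)$. Both $\phi$ and $M(s)\phi$ are $K_v$-fixed, so Proposition \ref{prop:difference} and \eqref{eq:beta} give
\[
d(s)Z(a_s,\phi)=Z(\beta_s,\phi),\qquad d(-s)Z(b_{-s},M(s)\phi)=Z(\beta_{-s},M(s)\phi).\qedhere
\]
\end{proof}

\subsection{The contribution of the identity orbit}

We first separate this orbit from the others.

\begin{lemma}\label{lem:separate}
Let $f$ be admissible. If $Z(f,\phi)=0$ for all $K_v$-fixed $\phi\in\calA_\pi$, then $Z_0(f,\phi)=0$ for all such $\phi$.
\end{lemma}

\begin{proof}
Choose a finite place $w\neq v$. The orbit $\calO$ is locally closed, so $\calO(F_w)$ is the difference of two closed subsets of $P_w\bsl G_w$. Each of these is the intersection of a decreasing sequence of compact open sets. Hence there are locally constant functions $\eta_j:P_w\bsl G_w\to\{0,1\}$ converging pointwise to the characteristic function of $\calO(F_w)$. View them as functions on $G(\A)$.

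If $\phi$ is $K_v$-fixed then so is $\eta_j\phi$, and so $Z(f,\eta_j\phi)=0$. Let $\gamma\in G(F)$ and $h\in H(\A)$. By Lemma \ref{lem:PH}(3), $\eta_j(\gamma h)$ tends to $1$ if $\gamma\in P(F)H(F)$, and to $0$ otherwise. By Proposition \ref{prop:bounded} and dominated convergence, $Z(f,\eta_j\phi)$ tends to $Z_0(f,\phi)$.
\end{proof}

\begin{lemma}\label{lem:J}
There is a linear form $J$ on $\calA_\pi$ such that, for all admissible $f$,
\[
Z_0(f,\phi)=J(\phi)\int_\R f(x)e^{-x/2}\,dx.
\]
If $J=0$, then $\calP_{GR}$ vanishes on $\pi$.
\end{lemma}

\begin{proof}
Let $Y=P_H(\A)\bsl H(\A)$. By Lemma \ref{lem:PH}(1), the positive continuous function $e^{6H_P}$ on $H(\A)$ transforms under $P_H(\A)$ by its modular character. It therefore determines a Radon measure $dy$ on $Y$, of full support, such that for integrable $\Phi$
\[
\int_{P_H(F)\bsl H(\A)}\Phi(h)\,dh=\int_Y\int_{[R]^1}\int_{A_P^\infty}\int_{[H\cap U]}e^{-6H_P(ay)}\,\Phi(uary)\,du\,da\,dr\,dy.
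\]
We normalize $du$ to have volume one and $da$ to correspond to Lebesgue measure under $H_P$. Now $\phi(uary)=e^{\frac{11}2H_P(a)}\phi(ry)$ and $\xi(uary)=\xi(r)\xi(y)$. Since $\frac{11}2-6=-\frac12$, the substitution $x=H_P(ay)$ gives the stated formula, with
\[
J(\phi)=\int_Y\omega_\phi(y)\,dy,\qquad\omega_\phi(y)=e^{-\frac{11}2H_P(y)}\,\xi(y)\int_{[R]^1}\phi(ry)\xi(r)\,dr.
\]
The function $\omega_\phi$ is integrable on $Y$, by Fubini's theorem with $f=1_{[0,1]}$. It is continuous, because cusp forms are bounded and $[R]^1$ has finite volume.

Suppose that $J=0$. For every continuous $K$-finite function $\eta$ on the compact space $P(\A)\bsl G(\A)$, we have $\int_Y\eta\,\omega_\phi\,dy=J(\eta\phi)=0$. Such $\eta$ are uniformly dense in the continuous functions. So the finite measure $\omega_\phi\,dy$ has image zero under the continuous injection $Y\to P(\A)\bsl G(\A)$. It therefore vanishes on every compact subset of $Y$, and $\omega_\phi=0$. Finally, the pull-back of any $\varphi\in\pi$ to $M(\A)^1$ is the restriction of some $\phi\in\calA_\pi$. By Lemma \ref{lem:PH}(2), $\calP_{GR}(\varphi)=\omega_\phi(1)=0$.
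\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Suppose that $\Res_{s=1/2}E(\phi,s)=0$ for all $\phi\in\calA_\pi$. Then $E(\phi,s)$ and $M(s)\phi$ are holomorphic at $\frac12$. Let $v$ be any finite place at which $\pi$ is unramified. By Lemma \ref{lem:d}, $d(s)$ vanishes at $\frac12$ to some finite order $m\geq1$, while $d(-s)$ does not vanish there. Proposition \ref{prop:identity} now shows that $Z(\beta_s,\phi)/d(s)$ is holomorphic at $\frac12$ for every $K_v$-fixed $\phi$. Consequently the bounded, compactly supported function
\[
f=\frac{\partial^{m-1}\beta_s}{\partial s^{m-1}}\Big|_{s=1/2}
\]
satisfies $Z(f,\phi)=0$ for all such $\phi$. By Lemmas \ref{lem:separate} and \ref{lem:J},
\begin{equation}\label{eq:final}
J(\phi)\int_\R f(x)e^{-x/2}\,dx=0\qquad\text{for all $K_v$-fixed }\phi\in\calA_\pi.
\end{equation}
On the other hand, \eqref{eq:beta} gives, first for $\Rel s>\frac12$ and then for all $s$,
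\[
\int_\R\beta_s(x)e^{-x/2}\,dx=\frac{d(s)-d(\frac12)}{s-\frac12}\,e^{(s-1/2)T}.
\]
As $d(\frac12)=0$, the right side vanishes to order exactly $m-1$ at $\frac12$. So the integral in \eqref{eq:final} is non-zero, and $J$ vanishes on the $K_v$-fixed vectors. Every $\phi\in\calA_\pi$ is $K_v$-fixed for almost all $v$, so $J=0$. By Lemma \ref{lem:J}, $\calP_{GR}$ vanishes on $\pi$. This proves the theorem. \qed

\section{The proof of Proposition \ref{prop:bounded}}\label{sec:convergence}

This is the usual majorization of a pseudo-Eisenstein series; compare \cite[II.1]{MW}. The symbol $\ll$ means inequality up to a constant factor. Fix a height $\|\cdot\|$ on $G(\A)$. We may assume that $\|g\|\gg1$, $\|gg'\|\ll\|g\|\|g'\|$ and $\|g^{-1}\|=\|g\|$. The number of $\gamma\in G(F)$ with $\|\gamma\|\leq t$ grows at most polynomially in $t$ \cite[\S13]{Art05}, so $\sum_{\gamma\in G(F)}\|\gamma\|^{-r}$ converges for some $r>0$.

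We claim that
\[
\Xi(g)=\sum_{\gamma\in G(F)}\|\gamma g\|^{-2r}
\]
is bounded. Since $\Xi$ is left $G(F)$-invariant, we may assume that $\|g\|\leq2\|\gamma g\|$ for all $\gamma\in G(F)$. Then $\|\gamma\|\ll\|\gamma g\|\|g\|\ll\|\gamma g\|^2$, and the claim follows.

By reduction theory for $M$, every coset in $P(F)\bsl G(\A)$ contains an element $g'=uamk$, with $u$ in a fixed compact subset of $U(\A)$, $a\in A_P^\infty$, $m$ in a fixed Siegel set of $M(\A)^1$, and $k\in K$. For such an element,
\[
\|g'\|\ll e^{c_0|H_P(a)|}\|m\|,\qquad|\phi(g')|\ll e^{\frac{11}2H_P(a)}\|m\|^{-2r}.
\]
Here $c_0$ depends only on the height, and the second bound is the rapid decay of cusp forms. Take $c=\frac{11}2+2rc_0$. If $f(x)=O(e^{-c|x|})$, then $|f(H_P(g'))\phi(g')|\ll\|g'\|^{-2r}$.

Given $g\in G(\A)$, choose the representatives $\gamma$ of $P(F)\bsl G(F)$ so that each $\gamma g$ has the form $g'$ above. Then
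\[
\sum_{\gamma\in P(F)\bsl G(F)}|f(H_P(\gamma g))\,\phi(\gamma g)|\ll\Xi(g)\ll1,
\]
as required. \qed

\end{document}
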